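\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{notation}{Notation}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\adj}{adj}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\Gm{\mathbb{G}_m}
\def\J{\mathcal{J}}
\def\F{\mathcal{F}}
\def\W{\mathcal{W}}
\def\ft{\mathfrak{t}}

\title[Uniquely completable bases in rank two]{Uniquely completable bases of the determinantal matroid in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

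\begin{document}

\begin{abstract}
A base of the algebraic matroid of the determinantal variety is a minimal set of entries that determines a general matrix of rank $r$ up to finitely many possibilities. For $r=2$ we characterize the bases for which there is only one possibility, and we show that they can be recognized in randomized polynomial time. A second completion exists precisely when an infinitesimal deformation leads out of the critical locus at a point where the Jacobian has corank at most two. The proof describes the ramification at infinity by toric charts defined over the integers, reduces modulo a prime that divides a ramification index, and lifts a pair of completions back to characteristic zero.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\subsection{The determinantal variety} Let $k$ be an algebraically closed field and let $\M(r,m\times n)$ be the variety of $m\times n$ matrices of rank at most $r$. It is irreducible of dimension $r(m+n-r)$, and it is smooth at the matrices of rank $r$ \cite{BV88}. For $\Omega\subset[m]\times[n]$, where $[m]=\{1,\dots,m\}$, let $\pi_\Omega:\M(r,m\times n)\to\AA^\Omega$ record the entries in the positions $\Omega$. The fiber of $\pi_\Omega$ through a matrix $X$ consists of the completions of rank at most $r$ of these entries of $X$. Low-rank matrix completion raises two basic questions: for which $\Omega$ is the fiber through a general $X$ finite, and for which $\Omega$ is it a single point? This paper is about the second.

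\begin{notation}
Throughout, $0<r<\min\{m,n\}$. We set $\ell=r(m+n-r)$ and $N=r(m+n)$.
\end{notation}

\subsection{The algebraic matroid} The minimal sets $\Omega$ with finite general fiber are the \emph{bases} of the algebraic matroid of $\M(r,m\times n)$. Equivalently, $\Omega$ is a base if $\#\Omega=\ell$ and $\pi_\Omega$ is dominant. We call a base \emph{uniquely completable} if $\pi_\Omega$ is birational. These are the patterns that determine a general matrix of rank $r$ from no more entries than it has parameters. Tsakiris \cite{Tsa20} posed the problem of characterizing them.

\subsection{Known facts} For $r=1$ the bases are the spanning trees of the complete bipartite graph, and all of them are uniquely completable \cite{SC10}. For $r=2$, Bernstein \cite{Ber17} characterized the bases by means of the tropical Grassmannian of Speyer \& Sturmfels \cite{SS04}. Brakensiek, Dhar, Gao, Gopi \& Larson \cite{BDGGL24} showed that the corresponding linear matroid does not depend on the characteristic. These results do not say how many completions a base has. Already for $r=2$ there can be one or several (Examples \ref{ex:cube} and \ref{ex:bars}).

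Several sufficient conditions for uniqueness are known. Tsakiris \cite{Tsa20} gave a family of uniquely completable bases in every rank, and Nicklasson \& Tsakiris \cite{NT25} developed the foundations further. Singer \& Cucuringu \cite{SC10} proposed a test based on stresses, that is, on linear dependencies among the rows of the Jacobian at a general point. Kir\'aly, Theran \& Tomioka \cite{KTT15} proved an efficiently checkable sufficient condition of this kind. Combinatorial conditions, and characterizations for special families, are due to Jackson, Jord\'an \& Tanigawa \cite{JJT14,JJT16} and to Garamv\"olgyi, Jackson, Jord\'an \& Vill\'anyi \cite{GJJV25}. The last paper records that no characterization of unique completability is known for any $r\ge2$.

The analogous problem for bar-joint frameworks is understood. Gortler, Healy \& Thurston \cite{GHT10} showed that stresses decide generic global rigidity, in randomized polynomial time. By a theorem of Hendrickson \cite{Hen92}, a base of the rigidity matroid is globally rigid only if it is a complete graph. Both proofs use that the edge-length map is proper modulo congruence, whereas $\pi_\Omega$ is not proper. Moreover, a base has no non-zero stress at a general point, so the stress test says nothing about it.

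Finally, Esterov \& Gusev \cite{EG15} classified the sparse polynomial systems with independent general coefficients that have a single solution. The coefficients of a completion problem are not independent, so their theorem does not apply.

\subsection{Results of this paper} Let $\Omega$ be a base. By a \emph{pair} we mean a point $(U,V)$ of $k^{m\times r}\times k^{n\times r}=\AA^N$. The differential of the map $F(U,V)=\pi_\Omega(UV^\top)$ is
$$J(U,V):\ k^N\longrightarrow k^\Omega,\qquad (A,B)\longmapsto (AV^\top+UB^\top)|_\Omega .$$

\begin{definition}
The \emph{defect} $\df(U,V)$ of a pair is the codimension of the image of $J(U,V)$. The pair is \emph{critical} if its defect is positive. A \emph{flex} of $(U,V)$ is an element $(A,B)$ of the kernel of $J(U,V)$. A flex of a critical pair \emph{escapes} if the pair $(U+A,V)$ is not critical.
\end{definition}

Our main result is:

\begin{theorem} \label{thm:main}
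Let $\operatorname{char}k=0$ and let $\Omega$ be a base of the algebraic matroid of $\M(2,m\times n)$. The following are equivalent.
\begin{enumerate}
\item[i)] $\Omega$ is uniquely completable.
\item[ii)] No pair of defect $1$ or $2$ has an escaping flex.
\item[iii)] On a general affine plane in $\AA^N$, no pair of defect $1$ or $2$ has an escaping flex.
\end{enumerate}
\end{theorem}

Condition iii) involves a bounded number of unknowns, however large $m$ and $n$ are. This gives:

\begin{theorem} \label{thm:algorithm}
There is a randomized algorithm, running in time polynomial in $m+n$, that decides whether a given base of the algebraic matroid of $\M(2,m\times n)$ is uniquely completable in characteristic zero. It always accepts a uniquely completable base, and it rejects any other base with probability at least $1/2$.
\end{theorem}

Without a bound on the defect, the criterion is elementary and holds in general:

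\begin{proposition} \label{prp:general}
Let $k$ have any characteristic and let $\Omega$ be a base of the algebraic matroid of $\M(r,m\times n)$. Then $\pi_\Omega$ is separable, and $\Omega$ is uniquely completable if and only if no critical pair has an escaping flex.
\end{proposition}

Proposition \ref{prp:general} is a bilinear form of a familiar device, which turns two points of a fiber of a quadratic map into a kernel vector at their midpoint. It gives Wang's theorem on the quadratic Jacobian conjecture \cite{Wan80,BCW82}, and it is known as averaging in rigidity theory \cite{CW10}. By itself the proposition only trades one large polynomial system for another. The content of Theorem \ref{thm:main} is the bound $2$ on the defect. No such bound follows from bilinearity alone (Example \ref{ex:unbounded}).

Here is the idea of the proof. A cover of affine space of degree greater than one is ramified along a divisor. If this divisor lies in the space of pairs, it yields an escaping flex of defect $1$. The difficulty is that it may lie at infinity. For $r=2$ the divisors at infinity are toric, which is the structure behind Bernstein's theorem, and they have good reduction at every prime. We reduce modulo a prime that divides the ramification index. Then either a ramification divisor at finite distance must have specialized to ours, or the ramification is wild. In the wild case other completions are forced close to the given one, and a theorem of Wiebe on complete intersections shows that one of them has defect at most $2$. That completion lifts to characteristic zero.

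Our criterion is algebraic, like that of \cite{GHT10}, rather than combinatorial. We do not settle the problem for $r\ge3$, nor for patterns that properly contain a base. We also do not know whether defect $1$ would suffice in Theorem \ref{thm:main}.

\subsection{Organization} Section \ref{sec:prelim} sets up coordinates on $\M(2,m\times n)$ and its charts at infinity. Section \ref{subsec:basic} collects six lemmas. Sections \ref{subsec:main}, \ref{subsec:algorithm} and \ref{subsec:general} prove Theorem \ref{thm:main}, Theorem \ref{thm:algorithm} and Proposition \ref{prp:general}. Section \ref{sec:examples} contains three examples.

\section{Preliminaries: torus translates of a linear space} \label{sec:prelim}

In this section $r=2$ and $\Omega$ is a base over $\CC$. We write the map $\pi_\Omega$ as a torus acting on a linear space, adapting the standard description of $\Gr(2,m+n)$ by points on a line \cite{SS04}. Everything is defined over $\ZZ$, and $K$ denotes an arbitrary algebraically closed field.

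\subsection{Conventions} We write $x*y$ for the coordinatewise product of vectors indexed by $\Omega$. Let $\Lambda\subset\AA^\Omega$ be the linear space of vectors of the form
\begin{equation} \label{eq:Lambda}
x_{ij}=\alpha_i-\beta_j\quad(j<n),\qquad x_{in}=\gamma .
\end{equation}
It is the row space of the incidence matrix of a directed graph, in which the positions $(i,n)$ are parallel edges between two extra vertices. Such a matrix is totally unimodular. The torus
$$T=\{(a,b)\in\Gm^m\times\Gm^n:\ a_1=b_1=b_n=1\}$$
acts on $\AA^\Omega$ by multiplying the coordinate $(i,j)$ by $a_ib_j$, and we write this action as $\mu*x$. Let $\ft_1$ be spanned by the indicator vectors of the rows $2,\dots,m$ of $\Omega$, and $\ft_2$ by those of the columns $2,\dots,n-1$. These vectors are the weights of a basis of the cocharacter lattice of $T$. Define
$$\Phi:T\times\Lambda\longrightarrow\AA^\Omega,\qquad(\mu,x)\longmapsto\mu*x .$$
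For a generically finite dominant map to $\AA^\ell$, a prime divisor of the source is \emph{contracted} if its image has codimension at least $2$.

\begin{proposition} \label{prp:tropical}
Let $L_K\subset K^\Omega$ be the row space of a totally unimodular matrix, and let a split torus $T'$ act diagonally on $K^\Omega$ with fixed integer weights. Then $\dim(T'*L_K)$ does not depend on $K$.
\end{proposition}
\begin{proof}
Delete the zero columns of the matrix, and let $L_K^\circ$ be the part of $L_K$ with no zero coordinate. The tropicalization of $L_K^\circ$ depends only on the column matroid, which does not depend on $K$. Tropicalization commutes with homomorphisms of tori and preserves dimension; see Chapters 3 and 4 of \cite{MS15} for these facts. So $\dim(T'*L_K)$ is the dimension of the Minkowski sum of $\operatorname{trop}(L_K^\circ)$ and the real span of the weights of the cocharacters of $T'$.
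\end{proof}

\subsection{Coordinates on $\M(2,m\times n)$} Normalize $\alpha_1=0$ in \eqref{eq:Lambda}. To $\mu=(a,b)\in T$ and $(\alpha,\beta,\gamma)$ we attach the pair $(U,V)$ with rows
\begin{equation} \label{eq:UV}
u_i=a_i(1,\alpha_i),\qquad v_j=b_j(-\beta_j,1)\quad(j<n),\qquad v_n=(\gamma,0).
\end{equation}
Then $X=UV^\top$ satisfies $\pi_\Omega(X)=\mu*x$.

\begin{proposition} \label{prp:coordinates}
Over every $K$ the following hold.
\begin{enumerate}
\item[i)] The vector $x\in\Lambda$ determines $(\alpha,\beta,\gamma)$, and \eqref{eq:UV} defines a birational morphism $T\times\Lambda\to\M(2,m\times n)$ whose composite with $\pi_\Omega$ is $\Phi$. The set $\Omega$ is a base over $K$.
\item[ii)] If $(U,V)$ and $(U',V')$ are attached to $(\mu,x)$ and $(\mu',x')$, then
$$\df(U,V')\le\codim\,(\ft_1*x'+\ft_2*x+\Lambda).$$
\end{enumerate}
\end{proposition}
\begin{proof}
i) There are $(m+n-3)+(m+n-1)=\ell$ parameters, and they are recovered from $X$ by
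$$\gamma=X_{1n},\quad a_i=\frac{X_{in}}{\gamma},\quad\alpha_i=\frac{X_{i1}}{a_i}-X_{11},\quad b_j=\frac{X_{2j}/a_2-X_{1j}}{\alpha_2},\quad\beta_j=-\frac{X_{1j}}{b_j}.$$
So the parametrization is birational. As $\pi_\Omega$ is generically finite over $\CC$, the linear map $(\alpha,\beta,\gamma)\mapsto x$ is injective over $\CC$. By total unimodularity it is injective over $K$. Proposition \ref{prp:tropical} shows that $\Phi$, and hence $\pi_\Omega$, is dominant over $K$.

ii) Let $A$ have rows $a_i(f_i,\,f_i\alpha_i'+\sigma_i)$. Let $B$ have rows $b_j'(-g_j\beta_j-\theta_j,\,g_j)$ for $j<n$, and last row $(\kappa,0)$. With $g_n=0$, the $(i,j)$ entry of $AV'^\top+UB^\top$ is
$$a_ib_j'\,(f_ix'_{ij}+g_jx_{ij}+\lambda_{ij}),$$
where $\lambda\in\Lambda$ has parameters $(\sigma,\theta,\kappa)$. So the image of $J(U,V')$ contains the translate of $\ft_1*x'+\ft_2*x+\Lambda$ by $(a,b')\in T$.
\end{proof}

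\subsection{Charts at infinity} \label{subsec:charts} Let $\rho:\Gm\to T$ be a primitive cocharacter, acting on the coordinate $e\in\Omega$ with weight $w_e$. Choose a splitting $T=\rho(\Gm)\times T_0$. Let $\F\subset\Omega$ be a base of the column matroid of $\Lambda$ of least total weight. Let $(\xi^f)_{f\in\F}$ be the basis of $\Lambda$ that restricts to the identity matrix on $\F$. The matrix $(\xi^f_e)$ is totally unimodular. If $\xi^f_e\ne0$, then exchanging $f$ for $e$ gives another base, so $w_e\ge w_f$. Hence the vectors
$$\xi^f(s)=s^{-w_f}\rho(s)*\xi^f$$
have entries in $\ZZ[s]$. They restrict to the identity matrix on $\F$, so they are linearly independent for every $s$. Define
$$Z=\AA^1\times T_0\times\AA^{\F},\qquad\Psi:Z\to\AA^\Omega,\qquad\Psi(s,\mu,c)=\mu*\sum_{f\in\F}c_f\,\xi^f(s).$$
We identify the open set $s\neq0$ with $T\times\Lambda$ by $(s,\mu,c)\mapsto\big(\rho(s)\mu,\sum_f c_fs^{-w_f}\xi^f\big)$, and there $\Psi=\Phi$. Let $E\subset Z$ be the divisor $s=0$.

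\begin{proposition} \label{prp:ramification}
If $\Omega$ is not uniquely completable over $\CC$, then one of the following holds.
\begin{enumerate}
\item[a)] Over $\CC$, the Jacobian determinant of $\Phi$ vanishes on a prime divisor of $T\times\Lambda$ that is not contracted.
\item[b)] For some $\rho$, the divisor $E$ is not contracted by $\Psi$ over any $K$, and over $\CC$ its ramification index is at least $2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Work over $\CC$. Embed $T$ in $(\mathbb{P}^1)^{m+n-3}\times\Gr(m+n-1,\CC^\Omega)$ by $\mu\mapsto(\mu,\mu*\Lambda)$, and let $Y$ be the normalization of its closure. This is a projective toric variety. Let $\mathcal{S}\subset Y\times\AA^\Omega$ be the total space of the tautological bundle. It is normal, it contains $T\times\Lambda$ as a dense open set, and $\Phi$ extends to the proper map $\mathcal{S}\to\AA^\Omega$.

The Stein factorization $\mathcal{S}'$ of this map is a normal finite cover of $\AA^\Omega$ of degree greater than one. Affine space is simply connected, so by purity of the branch locus $\mathcal{S}'$ is ramified along a prime divisor. The proper birational map $\mathcal{S}\to\mathcal{S}'$ is an isomorphism over the generic point of that divisor. Thus $\mathcal{S}$ has a ramified prime divisor that is not contracted. If it meets $T\times\Lambda$, then a) holds.

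Otherwise it is the preimage of a toric divisor of $Y$, whose ray is generated by some $\rho$. The affine chart of this ray is $\AA^1\times T_0$. Over this chart the vectors $\mu*\xi^f(s)$ form a basis of the tautological bundle, since they are independent everywhere and span it for $s\ne0$. So the part of $\mathcal{S}$ over the chart is $Z$, and our divisor is $E$. Finally, $\Psi(E)=T_0*L$, where $L$ is the row space of $(\xi^f_e(0))$. Grouping rows and columns by weight shows that this matrix is a direct sum of submatrices of $(\xi^f_e)$, so it is totally unimodular. By Proposition \ref{prp:tropical}, $\dim\Psi(E)=\ell-1$ over every $K$.
\end{proof}

The bound of Proposition \ref{prp:coordinates} ii) extends across $E$. This is the special feature of rank two on which the proof rests.

\begin{proposition} \label{prp:twisted}
There is an $\ell\times\ell$ matrix $\J$ of regular functions of $(s,\mu,c,q,\mu',c')\in Z\times\Gm\times T_0\times\AA^{\F}$ with the following properties.
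\begin{enumerate}
\item[i)] Let $s\neq0$, and let $(U,V)$ and $(U',V')$ be attached to $z=(s,\mu,c)$ and $z'=(qs,\mu',c')$. Then $\df(U,V')\le\corank\J$.
\item[ii)] For $(q,\mu',c')=(1,\mu,c)$, the columns of $\J$ generate the same module as $s\,\partial\Psi/\partial s$ together with the partial derivatives of $\Psi$ in $\mu$ and $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $t_1$ and $t_2$ run over the given generators of $\ft_1$ and $\ft_2$, and $f$ over $\F$. Take as columns
$$t_1*\big(\rho(q)^{-1}\mu\mu'^{-1}\big)*\Psi(z'),\qquad t_2*\Psi(z),\qquad\mu*\xi^f(s).$$
For $s\ne0$ they span the translate of $\ft_1*x'+\ft_2*x+\Lambda$ by $\rho(s)\mu$, which gives i). For $(q,\mu',c')=(1,\mu,c)$, the first two kinds of columns generate the same module as $w*\Psi$ and the derivatives of $\Psi$ in $\mu$. The columns of the third kind are the $\partial\Psi/\partial c_f$. Now ii) follows from the identity $s\,\partial\Psi/\partial s=w*\Psi-\sum_fw_fc_f\,\partial\Psi/\partial c_f$.
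\end{proof}

\section{Proofs} \label{sec:proofs}

\subsection{Basic facts} \label{subsec:basic}

In the first three lemmas $r$ and $\operatorname{char}k$ are arbitrary, and $\Omega$ is a base over $k$.

\begin{lemma} \label{lem:noncritical}
If $(U,V)$ is not critical, then $U$ and $V$ have rank $r$, every flex satisfies $AV^\top+UB^\top=0$, and $\pi_\Omega$ is \'etale at $UV^\top$.
\end{lemma}
\begin{proof}
The matrices $AV^\top+UB^\top$ form a space of dimension $mn-(m-\operatorname{rank}U)(n-\operatorname{rank}V)$. This is at most $\ell$, with equality only if both ranks are $r$. By hypothesis the space maps onto $k^\Omega$, so equality holds and the map is bijective. The space is then the tangent space of $\M(r,m\times n)$ at the smooth point $UV^\top$.
\end{proof}

We use repeatedly the identity
\begin{equation} \label{eq:secant}
(U+A)V^\top-U(V-B)^\top=AV^\top+UB^\top .
\end{equation}
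It says that the invertible linear change of variables
\begin{equation} \label{eq:change}
(U,V,A,B)\longmapsto(P,P')=\big((U,V-B),\,(U+A,V)\big)
\end{equation}
turns the equations of a flex into the equations $F(P)=F(P')$.

\begin{lemma} \label{lem:separable}
A general pair is not critical.
\end{lemma}
\begin{proof}
Let $d$ be the defect of a general pair. Over the open set of pairs of defect $d$, the flexes form a vector bundle whose total space is irreducible of dimension $2N-\ell+d$. The map from this total space to $\AA^N$ given by $P$ is dominant, as one sees on the zero section. Its fiber over $P$ embeds in $F^{-1}(F(P))$, which has dimension $N-\ell$ for general $P$ because $F$ is dominant. So $2N-\ell+d\le2N-\ell$.
\end{proof}

\begin{lemma} \label{lem:escape}
\emph{i)} Let $(A,B)$ be a flex of $(U,V)$ such that $(U+A,V)$ is not critical. Then $(U,V)$ is critical if and only if $AV^\top+UB^\top\ne0$. In that case $\Omega$ is not uniquely completable.

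\emph{ii)} Suppose $UV^\top$ and $U'V'^\top$ are distinct and agree on $\Omega$, and $(U',V')$ is not critical. Then $(U'-U,V'-V)$ is an escaping flex of $(U,V')$.
\end{lemma}
\begin{proof}
i) Put $X=U(V-B)^\top$ and $X'=(U+A)V^\top$. By \eqref{eq:secant} they agree on $\Omega$, and their difference is $AV^\top+UB^\top$. If $(U,V)$ is not critical, this difference is zero by Lemma \ref{lem:noncritical}. Conversely, let $X=X'$. This matrix has rank $r$, so $U$ and $U+A$ have the same column space. Then $J(U,V)$ and $J(U+A,V)$ have the same image, and $(U,V)$ is not critical.

Suppose $\pi_\Omega$ is birational. Being \'etale at $X'$, it has a section through $X'$ over some open set $O$. The image of the section is closed and dense in $\pi_\Omega^{-1}(O)$. So $X'$ is alone in its fiber and $X=X'$.

ii) This follows from \eqref{eq:secant} and i).
\end{proof}

For $r=2$ let $\W$ be the scheme over $\ZZ$ of all $(U,V,A,B)$ such that
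\begin{equation} \label{eq:W}
J(U,V)(A,B)=0,\quad AV^\top+UB^\top\ne0,\quad\df(U+A,V)=0,\quad\df(U,V)\le2 .
\end{equation}
The last three conditions are open. By Lemma \ref{lem:escape}, the points of $\W$ are the escaping flexes of pairs of defect $1$ or $2$.

\begin{lemma} \label{lem:lift}
The scheme $\W$ is smooth over $\ZZ$ of relative dimension $N+4$. If it has a point over some field, then it has a point over $\CC$.
\end{lemma}
\begin{proof}
In the variables \eqref{eq:change} the equations of $\W$ are the $\ell$ equations $F(P)=F(P')$, and their derivative in $P'$ is surjective. This gives smoothness, with relative dimension $2N-\ell=N+4$. A smooth morphism is open, so a non-empty $\W$ has non-empty generic fiber.
\end{proof}

The next lemma is the heart of the paper. It uses the following theorem of Wiebe \cite{Wie69}; see also Section 2.3 of \cite{BH98}. Let $G_1,\dots,G_\ell$ and $\eta_1,\dots,\eta_\ell$ be regular sequences in a Noetherian local ring, with $G=\widetilde L\eta$ for a square matrix $\widetilde L$. Then
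\begin{equation} \label{eq:Wiebe}
(G):(\eta)=(G,\det\widetilde L).
\end{equation}

\begin{lemma} \label{lem:key}
Let $K$ be algebraically closed, let $\ell\ge3$, let $Z_0\subset\AA^{\ell-1}$ be open, and let $Z=\AA^1\times Z_0$ with first coordinate $s$. Let $\Psi:Z\to\AA^\ell$ be generically \'etale. Suppose that $E=\{s=0\}$ is not contracted and has ramification index $\varepsilon$. Let $\J$ be an $\ell\times\ell$ matrix of regular functions of $(s,z_0,q,z_0')\in Z\times\Gm\times Z_0$. Suppose that for $(q,z_0')=(1,z_0)$ its columns generate the same module as $s\,\partial\Psi/\partial s$ and the partial derivatives of $\Psi$ in $z_0$. Then at least one of the following holds.
\begin{enumerate}
\item[1)] Over some extension field of $K$ there are distinct points $z=(s,z_0)$ and $z'=(qs,z_0')$, each lying over the generic point of $Z$, with $\Psi(z)=\Psi(z')$ and $\corank\J\le2$.
\item[2)] The integer $\varepsilon$ is non-zero in $K$, and the Jacobian determinant of $\Psi$ vanishes along $E$ to order exactly $\varepsilon-1$.
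\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1.} We form the algebra of points near a given one that have the same image. Let $y_1$ be an irreducible equation of the closure of $\Psi(E)$, so that $y_1\circ\Psi=s^\varepsilon u$ with $u$ not divisible by $s$. Choose a closed point $o\in E$ such that $u(o)\ne0$, the map $\Psi|_E$ is quasi-finite at $o$, and $y_1=0$ is smooth at $\Psi(o)$. Complete $y_1$ by affine-linear functions $y_2,\dots,y_\ell$ to a regular system of parameters at $\Psi(o)$. We write $y_i$ also for $y_i\circ\Psi$.

Let $R=K[[s,z_2,\dots,z_\ell]]$ be the completed local ring of $Z$ at $o$, and let $S=R[[\eta_1,\dots,\eta_\ell]]$. Setting $q=1+\eta_1$ and $z_i'=z_i+\eta_i$ defines two $S$-points $z$ and $z'$ of $Z$, and makes $\J$ a matrix over $S$. Put
$$G_1=\frac{y_1(z')}{y_1(z)}-1=q^\varepsilon\frac{u(z')}{u(z)}-1,\qquad G_i=y_i(z')-y_i(z)\quad(2\le i\le\ell),\qquad C=S/(G).$$
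Modulo the maximal ideal of $R$, the elements $G_2,\dots,G_\ell$ form a system of parameters of $K[[\eta_2,\dots,\eta_\ell]]$, by quasi-finiteness. If we also set $\eta_2=\dots=\eta_\ell=0$, then $G_1$ becomes $(1+\eta_1)^\varepsilon-1\neq0$. Hence $(G,s,z_2,\dots,z_\ell)$ is a system of parameters of the regular local ring $S$. So $G$ is a regular sequence and $C$ is a finite free $R$-module. Since the $y_i$ are formal coordinates at $\Psi(o)$, we have $\Psi(z)=\Psi(z')$ over $C$.

\emph{Step 2.} We show that $C\otimes_R\Frac R$ is reduced. Over any of its residue fields, $z$ lies over the generic point of $Z$. So does $z'$, because $\Psi(z')=\Psi(z)$ has transcendence degree $\ell$ over $K$. The determinant of $\partial G/\partial\eta$ is $s/y_1(z)$ times the Jacobian determinant of $(y_1,\dots,y_\ell)$ at $z'$. It is non-zero because $\Psi$ is generically \'etale. As $\partial G/\partial\eta$ presents the module of differentials of the finite $R$-algebra $C$, the algebra $C\otimes_R\Frac R$ is \'etale over $\Frac R$, and therefore reduced.

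\emph{Step 3.} Suppose that 1) fails. Each $G_i$ vanishes at $\eta=0$, so $G=\widetilde L\eta$ for a matrix $\widetilde L$ over $S$. Put $L=\widetilde L|_{\eta=0}$. With $D_1=s\,\partial/\partial s$ and $D_j=\partial/\partial z_j$ for $j\ge2$, we have
$$L_{1j}=\frac{D_jy_1}{y_1},\qquad L_{ij}=D_jy_i\quad(i\ge2).$$
Let $\varphi$ be a minor of $\J$ of size $\ell-2$. Since 1) fails, $\varphi$ vanishes at every point of $C\otimes_R\Frac R$ other than $\eta=0$. By Step 2, $\varphi\eta_i=0$ in this algebra for every $i$. The same holds in $C$, which is free over $R$. So $\varphi\in(G,\det\widetilde L)$ by \eqref{eq:Wiebe}, and $\varphi|_{\eta=0}$ is divisible by $\det L$.

By the hypothesis on $\J$, and because the $y_i$ are formal coordinates, the minors of size $\ell-2$ of $\J|_{\eta=0}$ generate the same ideal of $R$ as those of $(D_jy_i)$. Let $L'$ be $L$ without its first row. This is a submatrix of $(D_jy_i)$. Hence $\det L$ divides every minor of $L'$ of size $\ell-2$.

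\emph{Step 4.} Let $\delta$ be the order of $\det L$ along $s=0$. Over the discrete valuation ring $R_{(s)}$, let the elementary divisors of $L'$ be $s^{k_1},\dots,s^{k_{\ell-1}}$, with $k_1\ge\dots\ge k_{\ell-1}\ge0$. Expansion of $\det L$ along the first row, together with Step 3, gives
$$k_1+k_2+\dots+k_{\ell-1}\ \le\ \delta\ \le\ k_2+\dots+k_{\ell-1}.$$
So $k_1=0$, all $k_i$ vanish, and $\delta=0$. Modulo $s$ the first column of $L$ is $(\varepsilon,0,\dots,0)^\top$, so $\varepsilon\ne0$ in $K$. The Jacobian determinant of $\Psi$ is $s^{\varepsilon-1}\det L$ up to a unit of $R$. Thus 2) holds.
\end{proof}

The last lemma is a standard degree bound, needed only for Theorem \ref{thm:algorithm}.

\begin{lemma} \label{lem:degree}
Let $H\subset\CC^a\times\CC^b$ be an irreducible variety of degree $d$ that dominates $\CC^a$. Then there is a non-zero polynomial on $\CC^a$ of degree at most $bd$ that vanishes at all points outside the image of $H$.
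\end{lemma}
\begin{proof}
Cut $H$ by general hyperplanes and take a dominating component, so that $\dim H=a$. For each of the last $b$ coordinates $x$, the image of $H$ in $\CC^a\times\CC_x$ is dense in a hypersurface of degree at most $d$, whose equation involves $x$. Where the leading coefficients in $x$ of these $b$ equations are all non-zero, $H\to\CC^a$ is finite and dominant, hence surjective. Take the product of these coefficients.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{subsec:main}

All the conditions are defined over $\mathbb{Q}$, so we may take $k=\CC$. Lemma \ref{lem:escape} gives i)$\Rightarrow$ii), and ii)$\Rightarrow$iii) is clear. We assume that $\Omega$ is not uniquely completable. Steps 1 to 3 show that $\W$ is non-empty, and Step 4 deduces that iii) fails.

\emph{Step 1.} Suppose that case a) of Proposition \ref{prp:ramification} holds, and let $(\mu_0,x_0)$ be a general point of the divisor. In suitable analytic coordinates near this point and its image, $\Phi$ is the map $(z_1,\dots,z_\ell)\mapsto(z_1^e,z_2,\dots,z_\ell)$ with $e\ge2$. Its differential has corank one there, so $\ft_1*x_0+\ft_2*x_0+\Lambda$ has codimension one. By semicontinuity, $\ft_1*x'+\ft_2*x+\Lambda$ has codimension at most one for all $x,x'$ near $x_0$.

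The local form also gives distinct points $(\mu,x)$ and $(\mu',x')$ near $(\mu_0,x_0)$ with the same image, and we can choose that image outside any given hypersurface. By Proposition \ref{prp:coordinates} i) and Lemma \ref{lem:separable}, we may thus assume that the attached pairs $(U,V)$ and $(U',V')$ are not critical and that $UV^\top\ne U'V'^\top$. Proposition \ref{prp:coordinates} ii) gives $\df(U,V')\le1$. So $\W$ is non-empty by Lemma \ref{lem:escape} ii).

\emph{Step 2.} Suppose that case b) holds, with ramification index $e\ge2$ over $\CC$. Let $p$ be a prime dividing $e$, and let $K$ be an algebraic closure of $\mathbb{F}_p$. Over $K$ the divisor $E$ is not contracted. The map $\Psi$ is generically \'etale over $K$, by Proposition \ref{prp:coordinates} i) and Lemmas \ref{lem:noncritical} and \ref{lem:separable}. So Lemma \ref{lem:key} applies to $\Psi$ and the matrix $\J$ of Proposition \ref{prp:twisted}.

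Suppose its conclusion 1) holds, and let $(U,V)$ and $(U',V')$ be attached to $z$ and $z'$. Both points lie over the generic point of $T\times\Lambda$. Hence the two pairs are not critical, and $UV^\top\ne U'V'^\top$ because the parametrization is birational. Proposition \ref{prp:twisted} i) gives $\df(U,V')\le2$. By Lemma \ref{lem:escape} ii), $\W$ has a point in characteristic $p$.

\emph{Step 3.} Suppose instead that conclusion 2) holds. We show that case a) holds as well, so that Step 1 applies. The coordinate ring of $Z$ over $\ZZ$ is a localization of a polynomial ring, and so has unique factorization. Since the ramification index over $\CC$ is $e$, the Jacobian determinant of $\Psi$ has the form $s^{e-1}h$ with $h$ not divisible by $s$. Modulo $p$ it has order $\varepsilon-1$ along $E$, where $p\nmid\varepsilon$. As $p\mid e$, we have $\varepsilon\ne e$. Therefore $h$ is non-zero modulo $p$ and divisible by $s$ modulo $p$.

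Take a general point $o\in E(K)$. Then $h(o)=0$. Also $\Psi$ is quasi-finite at $o$, since it is dominant over $K$ and does not contract $E$. Let $h_0$ be an irreducible factor of $h$ that vanishes at $o$. It is not associated to $p$ or to $s$. So $h_0=0$ is an integral scheme whose generic point has characteristic zero and satisfies $s\neq0$. The locus where $\Psi$ is quasi-finite is open in $Z$ over $\ZZ$. It contains $o$, so it contains that generic point. Hence the components of $h_0=0$ over $\CC$ meet $T\times\Lambda$ and are not contracted, and the Jacobian determinant vanishes on them. This is case a).

\emph{Step 4.} In all cases $\W$ is non-empty. By Lemma \ref{lem:lift}, $\W_\CC$ is non-empty of dimension $N+4$. A pair of defect at most $2$ has a space of flexes of dimension at most $N-\ell+2=6$. So the image of $\W_\CC$ in the space of pairs is a constructible set of dimension at least $N-2$. A general affine plane meets it, and iii) fails. \qed

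\subsection{Proof of Theorem \ref{thm:algorithm}} \label{subsec:algorithm}

\emph{Step 1.} We describe the algorithm. Here $N=\ell+4$, and we view $J$ as an $\ell\times N$ matrix. Choose
$$P_0,P_1,P_2\in\ZZ^N,\qquad\Gamma\in\ZZ^{(\ell-2)\times\ell},\qquad\Theta\in\ZZ^{6\times N},\qquad\Xi\in\ZZ^{N\times\ell}$$
with independent uniform entries from $\{1,\dots,2^\nu\}$, where $\nu=O(N\log N)$ is fixed in Step 3. For unknowns $t\in\CC^2$ and $\kappa\in\CC^6$ put
$$(U,V)=P_0+t_1P_1+t_2P_2,\qquad Q=\begin{bmatrix}\Gamma J(U,V)\\ \Theta\end{bmatrix},\qquad(A,B)=\adj(Q)\begin{bmatrix}0\\ \kappa\end{bmatrix}.$$
The algorithm rejects if the system
\begin{equation} \label{eq:system}
J(U,V)(A,B)=0,\quad AV^\top+UB^\top\ne0,\quad\det\big(J(U+A,V)\,\Xi\big)\ne0,\quad\det Q\ne0
\end{equation}
has a solution, and accepts otherwise.

The polynomials in \eqref{eq:system} have eight variables, degree $O(N^2)$, and integer coefficients of polynomial length. They can be computed in polynomial time by interpolation. Separating real and imaginary parts gives an existential sentence over $\mathbb{R}$ in sixteen variables. Such sentences, with a fixed number of variables, are decidable in polynomial time \cite{Ren92}.

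\emph{Step 2.} If $\det Q\neq0$, then $\df(U,V)\le2$. So a solution of \eqref{eq:system} satisfies \eqref{eq:W}. By Theorem \ref{thm:main}, a uniquely completable base is never rejected.

\emph{Step 3.} Suppose $\Omega$ is not uniquely completable, and let the data $(P_0,P_1,P_2,\Gamma,\Theta,\Xi)$ vary over $\CC$. By Step 4 of section \ref{subsec:main}, for general $P_0,P_1,P_2$ there is a $t$ such that $(U,V)$ has defect at most $2$ and an escaping flex $\omega$. For general $\Gamma$ and $\Theta$ the matrix $Q$ is then invertible, and $\kappa=\Theta\omega/\det Q$ gives $(A,B)=\omega$. For general $\Xi$ the third condition in \eqref{eq:system} holds too. So \eqref{eq:system} is solvable for a dense set of data.

This remains true if we replace the second condition by the non-vanishing of one suitable entry. Encode the three inequations by one equation in one extra variable. We obtain $\ell+1$ equations of degree $O(N^2)$ in the data and nine further variables. Some irreducible component of their solution set dominates the space of data, and by B\'ezout's inequality it has degree $2^{O(N\log N)}$. By Lemma \ref{lem:degree}, the data for which \eqref{eq:system} has no solution are zeros of a non-zero polynomial of degree $2^{O(N\log N)}$. Take $2^\nu$ at least twice this bound. By the Schwartz--Zippel lemma, the algorithm rejects with probability at least $1/2$. \qed

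\subsection{Proof of Proposition \ref{prp:general}} \label{subsec:general}

By Lemmas \ref{lem:noncritical} and \ref{lem:separable}, $\pi_\Omega$ is generically \'etale, hence separable. If its degree exceeds one, a general fiber therefore contains two distinct matrices, both coming from pairs that are not critical. Lemma \ref{lem:escape} ii) gives an escaping flex. The converse is Lemma \ref{lem:escape} i). \qed

\section{Examples} \label{sec:examples}

For $4\times2$ matrices $U$ and $V$, write $[ij]_U$ for the minor of $U$ in rows $i,j$, and set
$$\Delta(U,V)=[12]_U[34]_U[13]_V[24]_V-[13]_U[24]_U[12]_V[34]_V .$$
Up to sign, this is the determinant of the four tensors $u_i\otimes v_i$. For distinct points of $\mathbb{P}^1$ it vanishes when the rows of $U$ and the rows of $V$ have the same cross-ratio. In the first two examples the critical locus contains this same hypersurface, and only the behavior of the flexes tells them apart.

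\begin{example} \label{ex:cube}
Let $r=2$, $m=n=4$, and let $\Omega$ be the complement of the diagonal. For $U$ and $V$ of rank two, the defect is the dimension of the space of diagonal matrices of the form $AV^\top+UB^\top$. It is positive exactly when $\Delta(U,V)=0$. Take
$$U=V=\begin{bmatrix}1&0\\1&1\\1&2\\1&3\end{bmatrix},\qquad A=B=\begin{bmatrix}-3&0\\3&-2\\3&-2\\3&0\end{bmatrix}.$$
The pair has defect $1$, and $AV^\top+UB^\top=\operatorname{diag}(-6,2,-2,6)$. Since $\Delta(U+A,V)=96$, this flex escapes, and $\Omega$ is not uniquely completable. The two completions given by \eqref{eq:secant} are
$$\begin{bmatrix}4&-2&-2&-2\\4&1&2&1\\4&4&6&4\\4&7&10&7\end{bmatrix},\qquad\begin{bmatrix}-2&-2&-2&-2\\4&3&2&1\\4&4&4&4\\4&7&10&13\end{bmatrix}.$$
\end{example}

\begin{example} \label{ex:bars}
Let $r=2$, $m=n=6$, and let $\Omega$ have indicator matrix
$$\begin{bmatrix}1&0&0&0&1&1\\0&1&0&0&1&1\\0&0&1&0&1&1\\0&0&0&1&1&1\\1&1&1&1&0&0\\1&1&1&1&0&0\end{bmatrix}.$$
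Use the subscript $0$ for the first four rows or columns, and $1$ for the last two. A general $X$ of rank two satisfies $X_{00}=X_{01}X_{11}^{-1}X_{10}$. The diagonal of $X_{00}$ gives four linear equations for $X_{11}^{-1}$, with determinant $\pm\Delta(X_{01},X_{10}^\top)$. So $\Omega$ is a uniquely completable base, and every pair with $\Delta(U_0,V_0)=0$ is critical. If $V_1$ is invertible, a flex of such a pair satisfies $A_0=-U_0B_1^\top(V_1^\top)^{-1}$. Hence $\Delta(U_0+A_0,V_0)=0$, and the flex does not escape.
\end{example}

\begin{example} \label{ex:unbounded}
This example shows that the bound in Theorem \ref{thm:main} is not a formal consequence of bilinearity. For $u,v\in\CC^c$ consider the $2c$ functions
$$u_i+v_i\quad(1\le i\le c),\qquad u_1v_1,\qquad u_1v_i+u_iv_1\quad(2\le i\le c).$$
They are affine-linear in each of $u$ and $v$, so defects and escaping flexes make sense as before. The map they define has degree two, the second preimage being $(v,u)$. Its Jacobian determinant is $\pm(u_1-v_1)^c$, and for $c\ge2$ the divisor $u_1=v_1$ is contracted. A flex $(A,B)$ of a critical pair satisfies $A_1(u_i-v_i)=0$ for all $i$, and it escapes only if $A_1\ne0$. So escaping flexes occur only where $u=v$, and there the defect is $c$.
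\end{example}

\end{document}
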